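\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\grploc}{grploc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Universal covers of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
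\maketitle

\begin{abstract}
We show that the exponential map of an arbitrary compact complex torus is determined, up to abstract automorphisms, by its behaviour on torsion. We classify the resulting structures, and find that they fall into countably many isomorphism classes. We also prove a Kummer theorem for complex tori, answering for these groups a question of Bays, Hart and Pillay.
\end{abstract}

\section{Introduction}

\subsection{Characterising universal covers of complex tori}
Let $X$ be a compact complex torus, with exponential map
\[ \exp : LX \twoheadrightarrow X \]
and period lattice $\Lambda=\ker\exp$. We discard the topology, and keep only the two group structures, the map $\exp$, and the \emph{subvarieties} (closed analytic subsets) of the powers $X^n$.

If $X$ is an abelian variety over a number field, a theorem of Bays, Hart and Pillay \cite[Theorem~1.1]{BHP} says that this structure is determined by the restriction of $\exp$ to $\Q\Lambda$. They ask whether the Kummer theory behind their theorem is available over other fields, and for groups which are not algebraic \cite[Questions~4.11 and~5.1]{BHP}. We prove that their theorem holds for every complex torus.

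Field automorphisms do not act on a non-algebraic torus, so we first say what replaces them. A \emph{subquotient} of $X$ is a torus $H_1/H_2$, where $H_2\le H_1\le X^n$ are subtori. Subquotients can be algebraic even when $X$ is not. A map $A\to A'$ of complex algebraic groups is a \emph{semilinear isomorphism} over $g\in\Aut(\C)$ if it is the composite of $g:A(\C)\to A^g(\C)$ with an algebraic isomorphism $A^g\to A'$.

\begin{definition}\label{def:zar}
A group isomorphism $\tau:X\to X'$ is a \emph{Zariski isomorphism} if
\begin{enumerate}[(i)]
\item for each $n$, it induces a bijection between the subvarieties of $X^n$ and those of $X'^n$;
\item a subquotient $H$ is algebraic if and only if $\tau H$ is, and for algebraic $H$ the induced maps $H\to\tau H$ are semilinear over a single automorphism of $\C$.
\end{enumerate}
An \emph{isomorphism of universal covers} is a pair $(\sigma,\tau)$, where $\sigma:LX\to LX'$ is a $\Q$-linear bijection, $\tau$ is a Zariski isomorphism, and $\tau\circ\exp=\exp\circ\sigma$.
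\end{definition}

\begin{theorem}\label{thm:unique}
Let $X$ be a complex torus. Let $\rho:LX\to X$ be a group homomorphism with kernel $\Lambda$, which agrees with $\exp$ on $\Q\Lambda$ and satisfies $\rho(LH)=H$ for all subtori $H\le X^n$.

Then there are a $\Q$-linear automorphism $\sigma$ of $LX$ fixing $\Lambda$ pointwise and a Zariski automorphism $\tau$ of $X$ such that $\tau\circ\rho=\exp\circ\sigma$.
\end{theorem}

The same proof compares different tori. For a subquotient $H$, write $\Lambda_H$ for its period lattice. An isomorphism $\phi:\Lambda\to\Lambda'$ \emph{matches subgroups} if for each $n$ it carries the family of lattices $\Lambda_H$, $H\le X^n$, onto the corresponding family for $X'$. Each subquotient $H$ of $X$ then has a partner $H'$, and $\phi$ identifies their lattices and so their torsion subgroups.

\begin{theorem}\label{thm:class}
Let $X$ and $X'$ be complex tori. An isomorphism $\phi:\Lambda\to\Lambda'$ extends to an isomorphism of universal covers if and only if
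\begin{enumerate}[(a)]
\item $\phi$ matches subgroups, and $H$ is algebraic exactly when $H'$ is;
\item for each algebraic subquotient $H$, some semilinear isomorphism $H\to H'$ agrees with $\phi$ on torsion.
\end{enumerate}
It suffices to check (b) on one abelian variety, the algebraic part of $X$ (Definition~\ref{def:alg}).
\end{theorem}

\begin{corollary}\label{cor:count}
The universal covers of complex tori fall into countably many isomorphism classes.
\end{corollary}

The Kummer theorem is Theorem~\ref{thm:kummer}. It says that the Zariski automorphisms fixing a point and all torsion move the division points of that point as freely as the subtori allow, up to finite index. Corollary~\ref{cor:atomic} deduces the atomicity asked for in \cite[Question~5.1]{BHP}, for a natural countable language. All these results except Corollary~\ref{cor:count} are proved for a wider class of meromorphic groups, including the products $X\times\Gm^r$.

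These results fall short of the central problem of the subject. That is Zilber's conjecture that the complex exponential field is quasiminimal (see \cite{BK}), in which the cover carries the field structure too. We do not resolve it. Here the cover is only a $\Q$-vector space with distinguished subspaces, and our method depends on this.

\subsection{Projective generators and an outline of the paper}
For an abelian variety, complete reducibility lets one describe all connected subgroups by endomorphisms. For a general torus this fails, and $\End(X)$ may be $\Z$ while $X$ has non-trivial subtori. The proof has three steps.
\begin{enumerate}[(i)]
\item We replace $X$ by a subtorus $P\le X^N$ which is a projective generator for the subquotients of $X$. A universal cover becomes a projective module over the finite-dimensional algebra $\End(P)\otimes\Q$.
\item We show that isomorphisms of covers lift from the largest algebraic quotient of $P$. A lift respects all subvarieties, because these come from algebraic subquotients.
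\item We treat that algebraic quotient using the classification theorem of \cite{BHP} and Kummer theory over a finitely generated field.
\end{enumerate}
Sections~\ref{sec:cat}, \ref{sec:lift} and~\ref{sec:main} carry out these steps in turn. Section~\ref{sec:ex} contains examples, and Appendix~\ref{sec:app} contains the arithmetic needed in (iii).

\subsection{The literature}
The analogue of Theorem~\ref{thm:unique} for $\Gm$ is due to Zilber and Bays--Zilber \cite{Z,BZ}. Abelian varieties over number fields were studied by Gavrilovich \cite{Gav}, and that case was completed in \cite{BHP}. For a general torus, \cite[Section~5.3]{BHP} determines $\exp$ from its restriction above a countable elementary submodel. Our contribution is to replace this submodel by the torsion, and to compare different tori.

The description of subvarieties which we use is due to Ueno \cite{Ueno} for tori, and to Pillay \cite{Pil}, following Campana and Fujiki, for meromorphic groups. The projective generator is a standard Tannakian device; compare Gabber's result in \cite[Proposition~2.14]{Del}.

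Kummer theory over number fields is due to Ribet \cite{Rib} and Bertrand \cite{Ber}. We pass to finitely generated fields by Serre's specialisation method \cite[10.6]{Ser}, and claim no novelty for this step. More general results on $1$-motives over such fields are in Jossen \cite{Jos}.

\subsection{Notation}
We write $H^o$ for the identity component of $H$, $\Tor(H)$ for its torsion, and $T(H)=\varprojlim_m H[m]$ for its Tate module. A \emph{division sequence} of $c$ in $H$ is a sequence $\hat c=(c_m)_m$ in $H$ with $c_1=c$ and $lc_{lm}=c_m$. A point of a connected group $H$ is \emph{non-degenerate} if no non-zero multiple of it lies in a proper connected subgroup. Maps act on tuples co-ordinatewise.

\section{Subquotients and their covers}\label{sec:cat}

\subsection{Semitori}
A \emph{meromorphic group} is a group definable in the structure of compact complex spaces \cite{PS}. Such a group is canonically a complex Lie group, its definable subgroups are closed, and definable homomorphisms are holomorphic. By a \emph{subvariety} we mean a closed definable subset. Unless called abstract, subgroups and homomorphisms of meromorphic groups are understood to be definable.

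A \emph{semitorus} is a connected commutative meromorphic group which is an extension of a complex torus by some $\Gm^r$. It is \emph{algebraic} if it is definably isomorphic to a semiabelian variety. Both classes are closed under products, connected subgroups, quotients and isogenies. The definitions of the introduction apply to semitori, with connected subgroups in place of subtori. Nothing is lost for Theorems~\ref{thm:unique} and~\ref{thm:class} by reading ``complex torus'' throughout.

\begin{fact}[\cite{Pil}; for tori, {\cite[Theorem~10.9]{Ueno}}]\label{fact:ueno}
An irreducible subvariety $Y$ of a semitorus which has trivial stabiliser lies in a coset of a connected algebraic subgroup.
\end{fact}

The statement in \cite{Pil} is that $Y$ is algebraic. The form above follows, since for $y\in Y$ the group generated by $Y-y$ is a connected definable image of a power of $Y$.

Fix a semitorus $G$, with period lattice $\Lambda$.

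\begin{lemma}\label{lem:subvar}
Each irreducible subvariety $Y\subseteq G^n$ is a translate of the inverse image in $H_1$ of a subvariety of an algebraic subquotient $H_1/H_2$.
\end{lemma}
\begin{proof}
We may assume $0\in Y$. Let $D$ be the stabiliser of $Y$. By Fact~\ref{fact:ueno}, $Y/D$ lies in a connected algebraic subgroup $B\le G^n/D$. Let $H_1$ be the identity component of the inverse image of $B$, and let $H_2=D^o$. Then $Y$ is $H_2$-invariant, and $Y\subseteq H_1$ because $Y$ is connected. Finally $H_1/H_2\to B$ is an isogeny.
\end{proof}

\subsection{A projective generator}
Let $\cC=\cC(G)$ be the category of subquotients $H_1/H_2$ of $G$, with the groups of homomorphisms tensored with $\Q$. From now on $\Hom$ and $\End$ refer to $\cC$. This is an abelian category in which every object has finite length, and the subobjects of $H$ are its connected subgroups. The functors $H\mapsto LH$, $H\mapsto\Q\Lambda_H$ and $H\mapsto H/\Tor(H)$ are exact. The second is faithful, as $\Lambda_H$ spans $LH$ over $\C$.

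Choose a basis $v=(v_1,\dots,v_N)$ of $\Lambda$, and let $P\le G^N$ be the smallest connected subgroup with $v\in LP$.

\begin{lemma}\label{lem:gen}
For each $H\in\cC$, the map $\Hom(P,H)\to\Q\Lambda_H$, $f\mapsto f(v)$, is bijective. Hence $P$ is projective, and every object is a quotient of a power of $P$.
\end{lemma}
\begin{proof}
If $f(v)=0$ then $v\in L(\ker f)$, so $f=0$ by minimality of $P$.

For $H=G^n$, surjectivity holds because the co-ordinate projections $P\to G$ send $v$ to a basis of $\Q\Lambda$. Now let $H\le G^n$ and $x\in\Q\Lambda_H$, and choose $f:P\to G^n$ with $f(v)=x$. The composite $P\to G^n/H$ kills $v$, so it is zero, and $f$ maps into $H$. Surjectivity passes to quotients by exactness of $\Q\Lambda$.

Thus $\Hom(P,-)$ is exact. A basis of $\Q\Lambda_H$ gives a morphism $P^m\to H$ whose cokernel has zero lattice, and so is zero.
\end{proof}

Put $\cA=\End(P)$, a finite-dimensional $\Q$-algebra. By an \emph{exact functor} we always mean an exact $\Q$-linear functor from $\cC$ to $\Q$-vector spaces.

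\begin{lemma}\label{lem:exact}
Let $F$ and $F'$ be exact functors. Then $F(P)$ is a projective left $\cA$-module, and $F\cong\Hom(P,-)\otimes_{\cA}F(P)$. Every $\cA$-linear map $F(P)\to F'(P)$ extends uniquely to a natural transformation $F\to F'$.
\end{lemma}
\begin{proof}
The natural map $\Hom(P,H)\otimes_{\cA}F(P)\to F(H)$ is bijective for $H=P^m$. Both sides are right exact, and each $H$ is the cokernel of a morphism $P^l\to P^m$, so it is always bijective. This also gives the last assertion.

As $P$ is a projective generator, $\Hom(P,-)$ is an equivalence of $\cC$ with the category of finite-dimensional right $\cA$-modules. Exactness of $F$ therefore says that $F(P)$ is flat. Flat modules over an Artinian ring are projective \cite[Theorem~P]{Bass}.
\end{proof}

\subsection{The algebraic part}
If $H/K_1$ and $H/K_2$ are algebraic, so is $H/(K_1\cap K_2)^o$. Hence each $H\in\cC$ has a smallest connected subgroup $K_H$ with algebraic quotient. Any morphism from $H$ to an algebraic object kills $K_H$. If $f:Q\to H$ is surjective, then $H/f(K_Q)$ is algebraic, so
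\begin{equation}\label{eq:K}
K_H\subseteq f(K_Q).
\end{equation}

\begin{definition}\label{def:alg}
The \emph{algebraic part} of $G$ is the semiabelian variety $S=P/K_P$.
\end{definition}

\begin{lemma}\label{lem:alg}
Every algebraic object of $\cC$ is a quotient of a power of $S$. The subspace $I=\Hom(P,K_P)$ is a two-sided ideal of $\cA$, we have $\End(S)=\cA/I$, and $F(S)=F(P)/IF(P)$ for every exact functor $F$.
\end{lemma}
\begin{proof}
If $H$ is algebraic, a surjection $P^m\to H$ factors through $S^m$. For $a\in\cA$, the composite $P\xrightarrow{a}P\to S$ kills $K_P$, so $a$ preserves $K_P$ and $I$ is two-sided. By projectivity, $\End(S)=\Hom(P,S)=\cA/I$. Now apply Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Covers}
\begin{definition}
A \emph{cover} of $G$ is an exact functor $F$ together with surjective abstract homomorphisms $\rho_H:F(H)\to H$, for $H\in\cC$, which commute with homomorphisms of subquotients.
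\end{definition}

One example is $(L,\exp)$. Another is the \emph{profinite cover}, in which $F(H)=\widehat H$ is the group of all division sequences in $H$ and $\ker\rho_H=T(H)$. It is exact by \cite[Lemma~2.2]{BHP}.

Call an abstract homomorphism $\rho:LG\to G$ \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:unique}.

\begin{lemma}\label{lem:adm}
An admissible $\rho$ extends to a cover $(L,(\rho_H)_H)$ in which each $\rho_H$ has kernel $\Lambda_H$ and agrees with $\exp$ on $\Q\Lambda_H$.
\end{lemma}
\begin{proof}
Let $H=H_1/H_2$. Since $\rho(LH_i)=H_i$, the map $\rho$ induces a surjection $\rho_H:LH\to H$. It agrees with $\exp$ on $\Q\Lambda_H$. Its kernel is the image of $LH_2+\Lambda_{H_1}$, which is $\Lambda_H$.

Let $f:H\to J_1/J_2$ be a homomorphism. The inverse image $D\le H_1\times J_1$ of its graph is connected, and $\rho(LD)\subseteq D$ says that $\rho$ commutes with $f$.
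\end{proof}

\section{Lifting isomorphisms}\label{sec:lift}
In this section we show that an isomorphism of covers over the algebraic part extends to all subquotients.

\subsection{Projective modules}
Let $R$ be the Jacobson radical of $\cA$. It is nilpotent, and $\cA/R$ is semisimple.

\begin{lemma}\label{lem:mod}
Let $M$ and $M'$ be projective $\cA$-modules with $M/RM\cong M'/RM'$. Then every isomorphism $\alpha:M/IM\to M'/IM'$ lifts to an isomorphism $M\to M'$.
\end{lemma}
\begin{proof}
The algebra $\cA/R$ is the product of $\cA/(I+R)$ and $(I+R)/R$. Accordingly
\[ M/RM=M/(I+R)M\oplus N,\qquad M'/RM'=M'/(I+R)M'\oplus N', \]
and $N\cong N'$ by hypothesis. So there is an isomorphism $\beta:M/RM\to M'/RM'$ which agrees with $\alpha$ modulo $I+R$. Together, $\alpha$ and $\beta$ define a map from $M$ to
\[ M'/IM'\times_{M'/(I+R)M'}M'/RM'=M'/(IM'\cap RM'). \]
By projectivity of $M$, this lifts to $\gamma:M\to M'$.

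Since $\gamma$ is surjective modulo the nilpotent ideal $R$, it is surjective. It splits, as $M'$ is projective. Its kernel is then a direct summand which vanishes modulo $R$, so the kernel is zero.
\end{proof}

\subsection{The lifting theorem}
Let $G'$ be a second semitorus, and let $\phi:\Lambda\to\Lambda'$ satisfy condition (a) of Theorem~\ref{thm:class}. A linear map $\Q\Lambda_H\to\Q\Lambda_J$ comes from a morphism exactly when its graph is the rational lattice of a connected subgroup of $H\times J$. So $H\mapsto H'$ is an isomorphism of categories $\cC(G)\to\cC(G')$, preserving inclusions and quotient maps. Using the basis $\phi(v)$ for $G'$, it takes $P$ and $S$ to the corresponding objects $P'$ and $S'$. We use it to regard functors on $\cC(G')$ as functors on $\cC$.

\begin{theorem}[Lifting]\label{thm:lift}
Let $(F,\rho)$ and $(F',\rho')$ be covers of $G$ and $G'$. Let $E$ be an exact functor, and let $i:E\to F$ and $i':E\to F'$ be injective natural transformations. Assume that for each $H$:
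\begin{enumerate}[(i)]
\item $iE(H)\supseteq\ker\rho_H$, $\;i'E(H)\supseteq\ker\rho'_H$, and $i^{-1}(\ker\rho_H)=i'^{-1}(\ker\rho'_H)$;
\item $\rho_H(iE(H))$ is countable.
\end{enumerate}
Suppose given an $\End(S)$-linear bijection $\sigma_S:F(S)\to F'(S)$ and a semilinear isomorphism $\tau_S:S\to S'$, with $\sigma_Si=i'$ and $\tau_S\rho_S=\rho'_S\sigma_S$.

Then $\sigma_S$ is the component at $S$ of a natural isomorphism $\sigma:F\to F'$ with $\sigma i=i'$. The rule $\tau_H\rho_H=\rho'_H\sigma_H$ defines abstract isomorphisms $\tau_H:H\to H'$, and $\tau_G$ is a Zariski isomorphism.
\end{theorem}
\begin{proof}
The functors $F/iE$ and $F'/i'E$ are exact, so their values $M$ and $M'$ at $P$ are projective. Choose splittings
\[ F(P)=E(P)\oplus M,\qquad F'(P)=E(P)\oplus M'. \]
If $H$ is a simple object, then $\Hom(P,H)\otimes_{\cA}M=(F/iE)(H)$ is the quotient of $H$ by a countable subgroup, and so has dimension $2^{\aleph_0}$. Hence every simple module has multiplicity $2^{\aleph_0}$ in $M/RM$. By (i), condition (ii) also holds for $i'$, so the same is true of $M'/RM'$.

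By Lemma~\ref{lem:alg}, $\sigma_S$ is a map $E(S)\oplus M/IM\to E(S)\oplus M'/IM'$. It has the form
\[ (e,m)\mapsto(e+\beta(m),\alpha(m)), \]
with $\alpha$ an isomorphism. Lift $\alpha$ to an isomorphism $M\to M'$ by Lemma~\ref{lem:mod}, and lift $\beta$ to a map $M\to E(P)$ by projectivity. The same formula now defines an isomorphism $F(P)\to F'(P)$. By Lemma~\ref{lem:exact}, it extends to a natural isomorphism $\sigma$ with $\sigma i=i'$. Its component at $S$ is the given one, since $F(P)\to F(S)$ is surjective.

By (i), $\sigma_H$ maps $\ker\rho_H$ onto $\ker\rho'_H$, so $\tau_H$ is a well-defined isomorphism. If $f:H\to J$ and the corresponding morphism $f'$ are both homomorphisms, then $\tau_Jf=f'\tau_H$. In particular all the $\tau_H$ are induced by $\tau_G$.

Let $H$ be algebraic. Choose a surjection $f:S^m\to H$, and multiply it by an integer so that $f$ and $f'$ are homomorphisms. Say $\tau_S$ is semilinear over $g$. Since $\tau_Hf=f'\tau_S$, the abstract isomorphism $\tau_Hg^{-1}:H^g\to H'$ becomes algebraic on composing with the surjection $f^g$. So it is algebraic, and $\tau_H$ is semilinear over $g$.

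In particular $\tau_H$ takes subvarieties to subvarieties. By Lemma~\ref{lem:subvar}, so does $\tau_G$ on each $G^n$. The same argument applies to $\tau_G^{-1}$.
\end{proof}

\section{Exponential maps of complex tori}\label{sec:main}
Call $G$ \emph{almost split} if its algebraic part is isogenous to $A\times\Gm^r$ for an abelian variety $A$. The algebraic objects of $\cC$ are then semisimple. Every complex torus is almost split.

Throughout this section $G$ is almost split, and $k\le\C$ is a finitely generated field over which $S$ and its endomorphisms are defined. By complete reducibility, all connected subgroups of the $S^n$ are defined over $k$.

\subsection{Covers of the algebraic part}
We recall what we need from \cite{BHP}. Let $T$ be the theory, in a countable language, of a divisible commutative group of finite Morley rank, all of whose connected definable subgroups (in all powers) are $\emptyset$-definable. We add predicates for definable sets, so that $T$ eliminates quantifiers. The theory $\widehat T$ describes a model $M\models T$ together with a $\Q$-vector space $\widetilde M$, a surjection $\rho:\widetilde M\to M$, the maps $\rho_m(x)=\rho(x/m)$, and a subspace $\widehat H\le\widetilde M^n$ for each connected $H\le M^n$. For a tuple $\tilde c$ from $\widetilde M$, put $c_m=\rho_m(\tilde c)$ and $\hat c=(c_m)_m$.

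\begin{fact}[\cite{BHP}]\label{fact:bhp}\mbox{}
\begin{enumerate}[(i)]
\item (Lemma~2.6, Proposition~2.8.) $\widehat T$ is complete and eliminates quantifiers. A surjection $\rho$ with finitely generated kernel gives a model, with $\widehat H$ the maximal divisible subgroup of $\rho^{-1}(H)$, provided that $\rho(\widehat H)=H$ and that each surjective co-ordinate projection $H\to J$ with kernel $D$ induces a surjection $\widehat H\to\widehat J$ with kernel $\widehat{D^o}$.
\item (Lemma~2.16.) The type $\tp(\tilde c/\ker\rho)$ is implied by $\tp(\hat c/\Tor(M))$ together with one formula over $\ker\rho$, namely $x\in\grploc(\tilde c/\ker\rho)$.
\item (Theorem~3.31.) Let $\widetilde M,\widetilde N\models\widehat T$, and let $M_0\prec M$ and $N_0\prec N$ be prime models. An isomorphism $\rho^{-1}(M_0)\to\rho^{-1}(N_0)$ extends to an isomorphism $\widetilde M\to\widetilde N$, provided the induced map $M_0\to N_0$ extends to an isomorphism $M\to N$.
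\end{enumerate}
\end{fact}

The next lemma isolates the argument of \cite[Lemma~4.5]{BHP}.

\begin{lemma}\label{lem:atomic}
Let $\widetilde M\models\widehat T$, and let $M_0\prec M$ be prime. Suppose that for each division sequence $\hat c$ in a connected $H\le M_0^n$ with $c_1$ non-degenerate, there is $m$ such that $\hat c+t$ has the same type as $\hat c$ over $\Tor(M)$ for all $t\in mT(H)$. Then $\rho^{-1}(M_0)$ is atomic over $\ker\rho$.
\end{lemma}
\begin{proof}
Let $\tilde c$ be a tuple from $\rho^{-1}(M_0)$, and let $H$ be the least connected subgroup containing a non-zero multiple of $c_1$. Then $\tilde c\in\widehat H+\Q\ker\rho$, so after a translation we may assume $\tilde c\in\widehat H$. Take $m$ as in the hypothesis.

The type of $c_m$ over $\emptyset$ is isolated, and has finitely many extensions to the algebraic closure of $\emptyset$ by $\omega$-stability. So some formula $\theta$ isolates $\tp(c_m/\Tor(M))$. Division sequences in $H$ with the same $m$th term differ by an element of $mT(H)$. Hence $x\in\widehat H\wedge\theta(\rho_m(x))$ implies $\tp(\hat c/\Tor(M))$, and Fact~\ref{fact:bhp}(ii) completes the proof.
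\end{proof}

\begin{proposition}\label{prop:base}
Let $\phi:\Lambda\to\Lambda'$ satisfy condition (a) of Theorem~\ref{thm:class}, and let $\rho$ and $\rho'$ be admissible maps for $G$ and $G'$. Suppose that a semilinear isomorphism $\tau_0:S\to S'$ agrees with $\phi$ on torsion.

Then there are an $\End(S)$-linear bijection $\sigma_S:LS\to LS'$ extending $\phi$ and a semilinear isomorphism $\tau_S:S\to S'$ with $\tau_S\rho_S=\rho'_S\sigma_S$.
\end{proposition}
\begin{proof}
We may assume $S\ne0$. Let $T$ be the theory of $S(\C)$ with predicates for the $k$-subvarieties of its powers. This structure is bi-interpretable with the field $\C$ with constants for $k$, and its prime model is $S(\bar k)$.

For a connected $H\le S^n$, the groups $\tau_0H$ and $H'$ have the same torsion, so they are equal. By Lemma~\ref{lem:adm} and Fact~\ref{fact:bhp}(i), the maps
\[ \rho_S:LS\to S(\C),\qquad\tau_0^{-1}\rho'_S:LS'\to S(\C) \]
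give models $\widetilde M$ and $\widetilde N$ of $\widehat T$, in which $\widehat H$ is $LH$ and $LH'$ respectively. The map $\phi$ between their kernels, together with the identity on torsion, preserves quantifier-free formulas. So it is elementary.

Let $\widetilde M_0$ and $\widetilde N_0$ be the inverse images of $S(\bar k)$. They are countable elementary submodels \cite[Lemma~3.3]{BHP}. By Proposition~\ref{prop:kummer} and Lemma~\ref{lem:atomic}, they are atomic over the kernels. By back-and-forth, $\phi$ extends to an isomorphism $\widetilde M_0\to\widetilde N_0$. On $S(\bar k)$ this is given by an element of $\Gal(\bar k/k)$, which extends to $\C$. So by Fact~\ref{fact:bhp}(iii), $\phi$ extends to an isomorphism $\widetilde M\to\widetilde N$.

This isomorphism consists of a bijection $\sigma_S:LS\to LS'$ and some $g\in\Aut(\C/k)$. Put $\tau_S=\tau_0g$. Since $\sigma_S(LH)=LH'$ whenever $H$ is the graph of an endomorphism, $\sigma_S$ is $\End(S)$-linear.
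\end{proof}

\subsection{Characterisation and classification}
\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be almost split semitori, with admissible maps $\rho$ and $\rho'$. Suppose $\phi:\Lambda\to\Lambda'$ satisfies condition (a) of Theorem~\ref{thm:class}, and satisfies (b) for $H=S$. Then there are a $\Q$-linear bijection $\sigma:LG\to LG'$ extending $\phi$ and a Zariski isomorphism $\tau:G\to G'$ with $\tau\rho=\rho'\sigma$.
\end{theorem}
\begin{proof}
Extend $\rho$ and $\rho'$ to covers by Lemma~\ref{lem:adm}, and take $(\sigma_S,\tau_S)$ from Proposition~\ref{prop:base}. Apply Theorem~\ref{thm:lift} with $E(H)=\Q\Lambda_H$, with $i$ the inclusion, and with $i'=\phi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:class}]
Theorem~\ref{thm:unique} is the case $G=G'$, $\phi=\mathrm{id}$, $\rho'=\exp$. Sufficiency in Theorem~\ref{thm:class} is the case where both maps are $\exp$.

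For necessity, let $(\sigma,\tau)$ be an isomorphism extending $\phi$. If $H\le X^n$ is a subtorus, then $\tau H$ is a divisible closed analytic subgroup, so is a subtorus. Now $LH$ is the maximal divisible subgroup of $\exp^{-1}(H)=LH+\Lambda^n$. Hence $\sigma(LH)=L(\tau H)$, and $\phi$ matches subgroups, with $H'=\tau H$. The rest follows from Definition~\ref{def:zar}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Identify $\Lambda$ with $\Z^N$. By Lemma~\ref{lem:gen}, the subtori of $X^n$ correspond to the $\cA$-submodules of $(\Q^N)^n$. So their lattices are determined by the image of $\cA$ in the algebra of rational $N\times N$ matrices. The algebraic subquotients are those annihilated by $I$. There are countably many possibilities for these data, and for the Riemann form on $\Lambda_S$ of a polarisation of $S$. Fix all of them, and a basis of $\Lambda_S$.

The marked polarised abelian variety $S$ is now a point $x$ of a Siegel space $\mathfrak H$. For $m$ a positive multiple of $3$, let $\mathcal M_m$ be the fine moduli scheme over $\Q$ of abelian varieties of this dimension, with a polarisation of this degree and a basis of the $m$-torsion. Let $j_m:\mathfrak H\to\mathcal M_m(\C)$ be the natural map, a local biholomorphism. Let $Z_m(x)$ be the $\Q$-Zariski closure of $j_m(x)$.

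Each $j_m(x)$ is a smooth point of $Z_m(x)$, and $Z_m(x)\to Z_3(x)$ is finite and surjective. So the analytic sets $j_m^{-1}(Z_m(x))$ all have the same smooth germ at $x$. Let $Y$ be the irreducible component of $j_3^{-1}(Z_3(x))$ through $x$. Then $j_m(Y)\subseteq Z_m(x)$, so $Z_m(x)$ is the $\Q$-Zariski closure of $j_m(Y)$. There are countably many choices of $Z_3(x)$ and of $Y$, and hence of the whole sequence $(Z_m(x))_m$.

Suppose $x$ and $x'$ give the same sequence. Then $j_m(x)\mapsto j_m(x')$ defines an isomorphism between countable subfields of $\C$, which extends to some $g\in\Aut(\C)$. For each $m$ we obtain a polarised isomorphism $S^g\to S'$ respecting the bases of $m$-torsion. These isomorphisms coincide, by rigidity of level $3$ structures. So (b) holds for $S$, and Theorem~\ref{thm:class} applies.
\end{proof}

\subsection{Kummer theory}
\begin{theorem}\label{thm:kummer}
Let $G$ be an almost split semitorus, let $H\le G^n$ be connected, and let $\hat c$ be a division sequence in $H$ of a non-degenerate point $c$. Then for all $t$ in an open subgroup of $T(H)$, there is a Zariski automorphism $\tau$ of $G$ with
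\[ \tau(\hat c)=\hat c+t, \]
which fixes the torsion pointwise, preserves each connected subgroup of each power of $G$, and acts on $S$ by an element of $\Aut(\C/k)$.
\end{theorem}
\begin{proof}
Let $F$ be the profinite cover, and put $F_0(J)=\Q\,T(J)$. Then $(F/F_0)(J)=J/\Tor(J)$, so $F_0$ is exact. As algebraic objects are semisimple, there is a homomorphism $u:H\to S^m$ with $(\ker u)^o=K_H$. The point $u(c)$ is non-degenerate in $u(H)$.

Apply Proposition~\ref{prop:kummer} over $k(u(c))$. For each $t$ in an open subgroup of $T(H)$, it gives $g\in\Aut(\C/k)$ fixing $\Tor(S)$ with $g(u\hat c)=u\hat c+ut$. Fix such $t$ and $g$. By Theorem~\ref{thm:lift} with $E=F_0$, the action of $g$ on $F(S)$ extends to a natural automorphism $\sigma_1$ of $F$ fixing $F_0$. Put
\[ x=\sigma_1(\hat c),\qquad y=\hat c+t. \]
Both lie above non-degenerate points of $H$. Also $ux=uy$, so $y-x\in F(K_H)$. It remains to move $x$ to $y$ without disturbing $F_0$ or $S$.

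Let $f:Q\to H$ be a projective cover in $\cC$. Thus $Q$ is projective, $f$ is surjective, and no proper subobject of $Q$ maps onto $H$. Lift $x$ to $\tilde x\in F(Q)$. By \eqref{eq:K}, we can lift $y$ to $\tilde y\in\tilde x+F(K_Q)$. Consider the exact functor $E=F_0\oplus\Hom(Q,-)$ and the natural transformations $E\to F$ given by
\[ i(e,h)=e+h(\tilde x),\qquad i'(e,h)=e+h(\tilde y). \]
If $h:Q\to J$ and $h(\tilde x)\in F_0(J)$, then $\tilde x\in F(\ker h)+F_0(Q)$. Non-degeneracy gives $f(\ker h)=H$, and so $h=0$. The same holds for $\tilde y$. Hence $i$ and $i'$ are injective and satisfy (i) and (ii) of Theorem~\ref{thm:lift}.

Every morphism $Q\to S$ kills $K_Q$, so $i=i'$ on $E(S)$. We may therefore apply Theorem~\ref{thm:lift} with $\sigma_S$ and $\tau_S$ the identity. We obtain a natural automorphism $\sigma_2$ fixing $F_0$ with $\sigma_2(\tilde x)=\tilde y$, and so $\sigma_2(x)=y$. The automorphism $\tau$ induced by $\sigma_2\sigma_1$ is as required.
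\end{proof}

Equip $G$ with predicates for the connected subgroups of its powers, and for the inverse images in the $P^m$ of the $k$-subvarieties of the $S^m$. This language is countable. By Lemmas~\ref{lem:subvar} and~\ref{lem:alg}, every subvariety of every $G^n$ is definable in it with parameters.

\begin{corollary}\label{cor:atomic}
Let $G$ be an almost split semitorus, and let $G_0\prec G$ be a prime model in this language. Then $\exp^{-1}(G_0)$ is atomic over $\ker\exp$.
\end{corollary}
\begin{proof}
The automorphisms in Theorem~\ref{thm:kummer} preserve the language, so Lemma~\ref{lem:atomic} applies.
\end{proof}

Some restriction on the language is necessary: naming every term of a division sequence of a non-torsion point destroys atomicity.

\section{Further examples}\label{sec:ex}

\subsection{Extensions of elliptic curves}
Fix elliptic curves $E_i=\C/(\Z+\Z\omega_i)$ for $i=1,2$. For $a\in\C$, let $X_a$ be the quotient of $\C^2$ by the lattice with basis
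\[ (1,0),\quad(\omega_1,0),\quad(0,1),\quad(a,\omega_2). \]
This is an extension of $E_2$ by $E_1$. The family contains continuum many non-isomorphic complex manifolds, and all but countably many of its members are non-algebraic.

Identify all the lattices with $\Z^4$. A subspace $W\le(\Q^4)^n$ belongs to a subtorus of $X_a^n$ exactly when its complex span in $\C^{2n}$ has dimension at most $\frac12\dim W$. This is a Zariski-closed condition on $a$. So for $a$ and $b$ outside a countable set, the identity of $\Z^4$ matches subgroups.

The only simple subquotients are $E_1$ and $E_2$, up to isogeny. So the algebraic objects are the semisimple ones, and (a) holds. If $f:E_1^i\times E_2^j\to S$ is an isogeny, then $f'f^{-1}$ preserves the lattices, so is an algebraic isomorphism $S\to S'$ witnessing (b). Hence the universal covers of $X_a$ and $X_b$ are isomorphic.

\subsection{General meromorphic groups}
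The rigid connected commutative meromorphic groups of \cite[Section~5.3]{BHP} are semitori, and Sections~\ref{sec:cat} and~\ref{sec:lift} apply to all of them. In particular, Theorem~\ref{thm:unique} holds for any semitorus for whose algebraic part it holds. When the algebraic part does not split up to isogeny, the analogue of Proposition~\ref{prop:kummer} can fail, because of the deficient points of Jacquinot and Ribet \cite{JR}. We make no further claim in that case.

\appendix
\section{Kummer theory over finitely generated fields}\label{sec:app}

\begin{proposition}\label{prop:kummer}
Let $k\le\C$ be finitely generated, and let $S$ be a semiabelian variety over $k$ isogenous to $A\times\Gm^r$. Let $H\le S^n$ be connected, and let $\hat c$ be a division sequence in $H$ of a non-degenerate point $c\in H(\bar k)$. Then
\[ \{\,g\hat c-\hat c\;:\;g\in\Gal(\bar k/k(c,\Tor(S)))\,\} \]
is an open subgroup of $T(H)$.
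\end{proposition}

For $k$ a number field and $S=A\times\Gm^r$ this is \cite[Proposition~A.9]{BHP}. For $r=0$, which is all that complex tori require, it is \cite[Theorem~5.2]{Ber}. We reduce to that case.

\begin{proof}
The statement is invariant under isogeny, and it suffices to prove it after a finite extension of $k$. So we may assume that $n=1$, that $S=A\times\Gm^r$, and that $c$, $H$ and all endomorphisms of $S$ are defined over $k$.

Write $k=\Q(B)$, for a smooth integral variety $B$ over $\Q$ to which all these data extend, with $A$ extending to an abelian scheme. Torsion points and division points of sections form finite \'etale covers of $B$. For a closed point $b\in B$, specialisation identifies them with the corresponding points of the fibre $S_b$, compatibly with the map $\Gal(\overline{\Q}/\Q(b))\to\pi_1(B)$.

Fix a prime $\ell$. Let $\Pi$ be the image of $\pi_1(B)$ acting on the $\ell$-power torsion and the $\ell$-power division points of $c$. It is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[10.6]{Ser}. By Hilbert's irreducibility theorem, there is a closed point $b$ whose Galois group maps onto $\Pi/\Phi$, and therefore onto $\Pi$.

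\begin{claim}
The point $c_b$ is non-degenerate in $H_b$.
\end{claim}
\begin{proof}
Any geometric endomorphism of $A_b$ commutes, on the $\ell$-adic Tate module, with an open subgroup of $\Pi$. By Faltings' theorem over finitely generated fields \cite[Chapter~VI]{FW}, it lies in the $\Q_\ell$-span of the endomorphisms of $A$. Comparing ranks, every geometric endomorphism of $S_b$ has a non-zero multiple which comes from $S$.

Suppose the claim fails. By complete reducibility, there is then an endomorphism $\eta$ of $S$ with $\eta H\ne0$ and $\eta c_b=0$. For each $j$, the point $\eta c_{\ell^j}$ has the same specialisation as some $t_j\in S[\ell^j]$. So $\eta c_{\ell^j}-t_j$ is the $\ell^j$-division point of $\eta c$ which specialises to $0$. It is fixed by the Galois group of $\Q(b)$, hence by $\Pi$, and so it is $k$-rational.

Thus $\eta c$ is divisible by every power of $\ell$ in $S(k)$. Now $A(k)$ is finitely generated, by the Mordell--Weil--N\'eron theorem, and $k^\times$ is free modulo torsion. So $\eta c$ is torsion, contradicting non-degeneracy of $c$.
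\end{proof}

By the number field case, the elements of $\Gal(\overline{\Q}/\Q(b))$ fixing $\Tor(S_b)$ translate $\hat c_b$ by an open subgroup of $T(H_b)$. Their images in $\pi_1(B)$ fix $\Tor(S)$ and translate $\hat c$ by the corresponding open subgroup of $T(H)$. Since $\Gal(\bar k/k)$ maps onto $\pi_1(B)$, the proposition follows.
\end{proof}

\begin{thebibliography}{BHP}
\bibitem[Bas]{Bass} H.~Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans. Amer. Math. Soc.} 95 (1960).
\bibitem[BHP]{BHP} M.~Bays, B.~Hart and A.~Pillay, Universal covers of commutative finite Morley rank groups, arXiv:1403.4883. Numbering follows the version of March 2018.
\bibitem[BK]{BK} M.~Bays and J.~Kirby, Pseudo-exponential maps, variants, and quasiminimality, \emph{Algebra Number Theory} 12 (2018).
\bibitem[BZ]{BZ} M.~Bays and B.~Zilber, Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic, \emph{Bull. London Math. Soc.} 43 (2011).
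\bibitem[Ber]{Ber} D.~Bertrand, Galois descent in Galois theories, \emph{S\'emin. Congr.} 23, Soc. Math. France, 2011.
\bibitem[Del]{Del} P.~Deligne, Cat\'egories tannakiennes, in \emph{The Grothendieck Festschrift II}, Birkh\"auser, 1990.
\bibitem[FW]{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational Points}, Vieweg, 1984.
\bibitem[Gav]{Gav} M.~Gavrilovich, \emph{Model theory of the universal covering spaces of complex algebraic varieties}, DPhil thesis, Oxford.
\bibitem[JR]{JR} O.~Jacquinot and K.~Ribet, Deficient points on extensions of abelian varieties by $\Gm$, \emph{J. Number Theory} 25 (1987).
\bibitem[Jos]{Jos} P.~Jossen, On the Mumford--Tate conjecture for 1-motives, \emph{Invent. Math.} 195 (2014).
\bibitem[Pil]{Pil} A.~Pillay, Model-theoretic consequences of a theorem of Campana and Fujiki, \emph{Fund. Math.} 174 (2002).
\bibitem[PS]{PS} A.~Pillay and T.~Scanlon, Meromorphic groups, \emph{Trans. Amer. Math. Soc.} 355 (2003).
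\bibitem[Rib]{Rib} K.~Ribet, Kummer theory on extensions of abelian varieties by tori, \emph{Duke Math. J.} 46 (1979).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.
\bibitem[Uen]{Ueno} K.~Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.
\bibitem[Zil]{Z} B.~Zilber, Covers of the multiplicative group of an algebraically closed field of characteristic zero, \emph{J. London Math. Soc.} 74 (2006).
\end{thebibliography}
\end{document}
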